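\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\fG}{\mathsf{fG}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathsf{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of Real Homotopy Invariance for Configuration Spaces of Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

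\begin{document}
\maketitle

\begin{abstract}
Campos, Idrissi, Lambrechts and Willwacher showed that the real homotopy type of a simply connected compact manifold of dimension at least four, taken together with its boundary, determines the real homotopy types of its configuration spaces. We give a short proof. It allows any boundary and respects the gluing of configurations along a collar. We attach an infinite cylinder to the boundary and use a propagator of bounded range, so that the boundary contributes nothing to the Stokes formula. Two manifolds of the same real homotopy type then have isomorphic graphical models.
\end{abstract}

\tableofcontents

\section*{Introduction}

For a manifold $M$ and a finite set $U$, the configuration space $\Conf_U(M)$ is the space of injective maps $U\to M$. We write $\Conf_k(M)$ when $U=\{1,\dots,k\}$. A homotopy equivalence need not be injective, so it is not clear how much of $\Conf_k(M)$ the homotopy type of $M$ remembers.

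Longoni and Salvatore~\cite{LS05} found homotopy equivalent lens spaces with inequivalent configuration spaces. For simply connected closed manifolds, Campos--Willwacher~\cite{CW23} and Idrissi~\cite{Idr19} proved invariance of the real homotopy type. They adapted Kontsevich's proof of the formality of the little disks operads~\cite{Kon99,LV14}. Willwacher~\cite{Wil23} later obtained rational models for parallelized manifolds by obstruction theory, and Idrissi~\cite{Idr26} proved integral results in a range that depends on the connectivity.

Manifolds with boundary were treated by Campos, Idrissi, Lambrechts and Willwacher~\cite{CILW24}; see also the book~\cite{Idr22}. They compactify configuration spaces at the boundary and construct propagators with prescribed behavior on the new faces. This produces several coupled graph complexes. Invariance is deduced by bounding their cohomology and by relating their tree parts to Harrison complexes. The purpose of this paper is to reach the invariance theorem without these steps.

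\subsection*{Summary of results}

Let $\Omega(-)$ be the de Rham algebra. Two pairs $(M,\partial M)$ and $(M',\partial M')$ have \emph{the same real homotopy type} if the morphisms $\Omega(M)\to\Omega(\partial M)$ and $\Omega(M')\to\Omega(\partial M')$ are connected by a zigzag of quasi-isomorphisms of arrows of non-negatively graded commutative differential graded algebras (CDGAs).

\begin{theoremintro}\label{thm:A}
Let $M$ and $M'$ be compact, connected, orientable smooth manifolds of dimension $n\ge4$, with $H^1(M;\R)=0$. Suppose that $(M,\partial M)$ and $(M',\partial M')$ have the same real homotopy type. Then for every $k$ the CDGAs $\Omega(\Conf_k(M))$ and $\Omega(\Conf_k(M'))$ are connected by a zigzag of $\Sigma_k$-equivariant quasi-isomorphisms.
\end{theoremintro}

The boundary may be empty, disconnected, or not simply connected. Thus Theorem~\ref{thm:A} contains the invariance theorem of~\cite{CILW24}, as well as the closed case, which we do not use. If $n\ge5$ and $\partial M$ is simply connected, it applies to $\partial M$ too. It then also covers configurations with $r$ points on the boundary and $s$ points in the interior, since these form a product.

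Configurations in the cylinder $\partial M\times\R$ can be stacked on one another and glued onto configurations in $M$. The theorem of~\cite{CILW24} includes this structure, and so does our proof.

\begin{theoremintro}[See Theorem~\ref{thm:glue}]\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, the real homotopy types of $\Conf_\bullet(M)$ and $\Conf_\bullet(M')$ agree as modules over the algebra of configurations in the cylinder on the boundary.
\end{theoremintro}

The paper~\cite{CILW24} also studies the Swiss-Cheese and little disks actions, and constructs small models. We do not treat these.

\subsubsection*{The method}

We keep the Feynman rules of~\cite{Kon99,CW23,Idr19,CILW24}, with ordinary smooth forms, and make three changes.
\begin{enumerate}
\item We attach a half-infinite cylinder to the boundary and take a propagator that vanishes when its arguments are far apart. No vertex of a graph can then escape to infinity, and the differential is the same as for a closed manifold.
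\item One explicit chain homotopy and a Gysin sequence show that the graphs form a model.
\item We decorate graphs by a model shared by $M$ and $M'$. Graphs with a univalent vertex, other than a single edge, then form an acyclic complex. So the tree part of the partition function never has to be identified.
\end{enumerate}

Several ingredients are borrowed, and are proved again below. The vanishing of hidden faces is Kontsevich's~\cite{Kon94}. The chain homotopy is a form of the vertex-splitting trick of Lambrechts--Voli\'c~\cite{LV14}. The removal of bivalent vertices is as in~\cite{Wil15}, and the final degree count is that of~\cite{CW23,Idr19,CILW24}. The construction of a gauge equivalence by induction follows Goldman--Millson~\cite{GM88}. Kernels of bounded range are a standard device, used in a related setting by Johnson-Freyd~\cite{JF13}.

\subsection*{Outline}

\begin{description}
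\item[Section~\ref{sec:back}] lists the standard facts we use and sets up a common model of $M$ and $M'$.
\item[Section~\ref{sec:prop}] constructs the propagators.
\item[Section~\ref{sec:model}] defines the graphical model and shows that it is a model.
\item[Section~\ref{sec:inv}] compares the two partition functions and proves Theorem~\ref{thm:A}.
\item[Section~\ref{sec:glue}] proves Theorem~\ref{thm:B}.
\item[Appendix~\ref{sec:app}] contains the one graph cohomology computation that we need. It is the only place where $H^1(M;\R)=0$ is used.
\end{description}

\section{Background and notation}\label{sec:back}

Coefficients are real, and CDGAs may be $\mathbb Z$-graded unless we say otherwise. We fix oriented manifolds $M$ and $M'$ as in Theorem~\ref{thm:A}. We write $N=\partial M$, with components $N_i$.

\subsection{Recollections}

Besides the Thom isomorphism and global angular forms~\cite{BT82}, we use three standard facts.

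\begin{enumerate}[label=(\alph*)]
\item\label{it:sheaf} \emph{Sheaves} \cite[Chapters~II and~IV]{Bre97}, \cite[\S2.5]{KS90}. On a locally compact metric space, consider bounded below complexes of sheaves whose terms are modules over a sheaf of rings with partitions of unity. A stalkwise quasi-isomorphism between them induces a quasi-isomorphism on sections over any locally closed subset, with supports in any paracompactifying family. Sections over a closed subset are germs along it. For sheaves of vector spaces, compactly supported sections and direct images with proper support take external tensor products to tensor products.

\item\label{it:dual} \emph{Duality} \cite[Chapter~V]{Ive86}. If $Y$ is closed in an oriented $m$-manifold $X$, integration identifies $H^j_Y(X)$ with the dual of $H^{m-j}_c(Y)$.

\item\label{it:FM} \emph{Compactification} \cite{AS94,Sin04,BT94}. Let $W$ be an $n$-manifold without boundary. Then $\Conf_V(W)$ is the interior of a manifold with corners $\FM_V(W)$, proper over $W^V$, and the forgetful maps extend smoothly. The space $\FM_2(W)$ is the oriented blow-up of the diagonal of $W^2$. For $U\subset V$, the part of $\FM_V(W)$ above $\Conf_U(W)$ is a smooth fiber bundle, and the fiberwise Stokes formula holds for forms whose support is proper over the base. The codimension one faces of the fiber correspond to the subsets $S\subset V$ with $|S|\ge2$ and $|S\cap U|\le1$. On the open face the points of $S$ collide at some $x\in W$. This face is a bundle over $\Conf_{V/S}(W)$ whose fiber is $\Conf_S(T_xW)$ modulo translations and dilations, of dimension $n|S|-n-1$.
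\end{enumerate}

Integration over a variable $x_v\in W$ is written on the left, as an operator $\int_v$ of degree $-n$ that obeys the Koszul rule.

\subsection{A common model}

Call a form on $M$ \emph{cylindrical} if near $N$ it is pulled back from $N$ along a fixed collar. These forms surject onto $\Omega(N)$ with kernel $\Omega_c(M\setminus N)$. By the five lemma they form a quasi-isomorphic subalgebra of $\Omega(M)$.

A pair of quasi-isomorphisms $X\to Y\leftarrow Z$ can be replaced functorially by $X\leftarrow X\times_YY[\tau,d\tau]\times_YZ\to Z$. So our hypothesis gives a single morphism $\rho:A\to B$ of non-negatively graded CDGAs, with quasi-isomorphisms of arrows $f$ and $f'$ from it to the cylindrical forms of $(M,\partial M)$ and of $(M',\partial M')$. The idempotents of $H^0(B)\subset B$ split $B$ as $\prod_iB_i$, and match the components of the two boundaries.

Let $W=M\cup_N(N\times[0,\infty))$. It is diffeomorphic to the interior of $M$, so $\Conf_U(W)\simeq\Conf_U(M)$. Let $T$ be the star made of one ray $[0,\infty)$ for each $N_i$, glued at a center $o$. If $N$ is empty then $T=\{o\}$. Give $T$ the path metric and put $|t|=\dist(o,t)$. The proper map $h:W\to T$ sends $M$ to $o$, and $N_i\times\{s\}$ to the point $s$ of the $i$th ray. Define $h':W'\to T$ in the same way.

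We spread the model over $T$ as a sheaf of CDGAs $\cA$. On the $i$th open ray it is $B_i\otimes\Omega_{(0,\infty)}$. A section over a neighborhood of $o$ is a section $b$ over the punctured neighborhood, together with an element $a\in A$ such that $b=\rho(a)\otimes1$ near $o$. For a finite set $V$, let $\cA_V$ be the external tensor power of $\cA$ on $T^V$. If $\alpha$ is a section of $\cA_V$, we write $\alpha_{v=u}$ for its restriction to $t_v=t_u$, with the two factors multiplied.

The map $f$ extends to morphisms
\[
f:\cA_V\longrightarrow (h^V)_*\Omega_{W^V},
\]
and likewise for $f'$. They are stalkwise quasi-isomorphisms by the K\"unneth formula, since the fibers of $h$ are $M$ and the $N_i$. Both sides are modules over the tensor power of the sheaf of functions on $T$ that are smooth on the rays and constant near $o$. This sheaf has partitions of unity, so~\ref{it:sheaf} applies. Hence \emph{sections of $\cA_V$ over $P\subset T^V$ compute the cohomology of the preimage of $P$, both in $W^V$ and in $W'^V$}, with the corresponding supports.

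In particular, compactly supported sections of $\cA$ have one-dimensional cohomology in degree $n$. The functionals $\varepsilon=\int_Wf(-)$ and $\varepsilon'=\int_{W'}f'(-)$ are nonzero on it. We multiply integration over $W'$ by a constant, once and for all, so that
\begin{equation}\label{eq:eps}
\varepsilon=\varepsilon'\quad\text{on cocycles.}
\end{equation}

\subsection{Cohomology near the diagonal}

Graphs are finite. They may have parallel edges, but no tadpoles (edges from a vertex to itself). For a graph $\Gamma$ with vertex set $V$ and for $0<r\le1$, put
\[
P_\Gamma(r)=\{t\in T^V:\dist(t_u,t_v)\le r\text{ for every edge }uv\}.
\]
Let $Y_\Gamma(r)$ be its preimage in $W^V$. We omit $r$ when $r=1$. Define a functor on non-empty finite sets, using diagonals and projections, by
\[
\HH(V)=H\Bigl(M^V,\ \bigsqcup_iN_i^V\Bigr).
\]

\begin{lemma}\label{lem:band}
If $\Gamma$ is connected, then $H_c(Y_\Gamma(r))\cong\HH(V)$. These isomorphisms are compatible with decreasing $r$ and with restriction to the diagonal of an edge.
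\end{lemma}

\begin{proof}
Write $Y=Y_\Gamma(r)$. For $R\ge1$, let $Y_R\subset Y$ be the part where all $|h(x_v)|\ge R$. Since $\Gamma$ is connected, the complements of the $Y_R$ are relatively compact, and they exhaust $Y$. So $H_c(Y)=\colim_RH(Y,Y_R)$.

Shrinking the cylinder retracts $Y$ onto $M^V$. In $Y_R$ all vertices lie on the same ray, so $Y_R$ is the product of $\bigsqcup_iN_i^V$ with a convex set. Thus the inclusion of $(Y,Y_R)$ in $(W^V,\bigsqcup_i(N_i\times[R,\infty))^V)$ is an isomorphism in cohomology. The latter pair has cohomology $\HH(V)$, naturally in $V$.
\end{proof}

\section{Construction of the propagators}\label{sec:prop}

A section of $\cA_2$, or a form on $W^2$ or $\FM_2(W)$, is \emph{narrow} if it is supported above $\{\dist(t_1,t_2)\le r\}$ for some $r<1$. It is \emph{symmetric} if exchanging the two variables multiplies it by $(-1)^n$.

Let $Y\subset W^2$ be the set $Y_\Gamma$ of the graph with one edge. By~\ref{it:dual} and Lemma~\ref{lem:band}, integration gives a perfect pairing
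\begin{equation}\label{eq:pair}
H^j_{\mathrm{narrow}}(W^2)\otimes H_c^{2n-j}(Y)\longrightarrow\R .
\end{equation}

\begin{definition}
A \emph{propagator} on $W$ is a narrow symmetric $(n-1)$-form $\varphi$ on $\FM_2(W)$ such that $d\varphi$ is pulled back from $W^2$. We require its integral over the boundary spheres to be the constant for which the Stokes formula reads
\begin{equation}\label{eq:stokes}
d\int_v\varphi_{uv}\,\alpha=\alpha_{v=u}+(-1)^n\int_vd(\varphi_{uv}\,\alpha).
\end{equation}
Here $\varphi_{uv}=\varphi(x_u,x_v)$, and $\alpha$ is a smooth form in $x_u$, $x_v$ and possibly other variables.
\end{definition}

The constant is $\pm1$ on $W$. On $W'$ it is adjusted to the rescaled integral.

\begin{proposition}\label{prop:prop}
There are a narrow symmetric cocycle $\Delta$ of degree $n$ in $\cA_2$, and propagators $\varphi$ on $W$ and $\varphi'$ on $W'$, such that $d\varphi=f(\Delta)$ and $d\varphi'=f'(\Delta)$.
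\end{proposition}

\begin{proof}
Take a global angular form on the sphere bundle of $W$ and extend it to a thin tubular neighborhood of the diagonal. Cut it off, symmetrize it and normalize it. This gives a propagator $\varphi_0$. Construct $\varphi_0'$ on $W'$ in the same way.

Integrating~\eqref{eq:stokes} over $x_u$ shows that
\[
\int_u\int_vd\varphi_0\,\alpha=(-1)^{n+1}\int_u\alpha_{v=u}
\]
for every closed $n$-form $\alpha$ along $Y$ with compact support. By~\eqref{eq:pair}, this identity characterizes the narrow class of $d\varphi_0$. So a narrow cocycle $\Delta$ of $\cA_2$ maps to this class if and only if
\[
(\varepsilon\otimes\varepsilon)(\Delta\alpha)=(-1)^{n+1}\varepsilon(\alpha_{v=u})
\]
for all compactly supported cocycles $\alpha$ of $\cA_2$ over $\{\dist\le1\}$. Such a $\Delta$ exists by~\ref{it:sheaf}, and we may symmetrize it.

By~\eqref{eq:eps}, the same condition holds with $\varepsilon'$. Hence $f'(\Delta)$ represents the narrow class of $d\varphi_0'$. Now add to $\varphi_0$ a narrow symmetric primitive of $f(\Delta)-d\varphi_0$ on $W^2$, and do the same on $W'$.
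\end{proof}

In general $\Delta$ is only a locally finite sum of tensors. This is why we work with sheaves.

\section{A graphical model}\label{sec:model}

\subsection{Decorated graphs}

Fix a finite set $U$. Consider graphs $\Gamma$ whose vertex set $V$ consists of the \emph{external} vertices $U$ and finitely many \emph{internal} ones. A \emph{decoration} of $\Gamma$ is a section $\alpha$ of $\cA_V$ over $P_\Gamma$ whose support is proper over $T^U$. Let $D(\Gamma)$ be the complex of decorations.

A component of $\Gamma$ without external vertices is a \emph{vacuum component}. If there is none, the support condition is automatic. If $U=\varnothing$, it means compact support.

Let $\fG(U)$ be spanned by the formal monomials
\[
\int_{v_1}\cdots\int_{v_l}\ \prod_{\text{edges }uv}e_{uv}\cdot\alpha ,
\]
linear in $\alpha$, where $v_1,\dots,v_l$ are the internal vertices. The symbol $\int_v$ has degree $-n$, and $e_{uv}=(-1)^ne_{vu}$ has degree $n-1$. All factors may be reordered by the Koszul rule, and internal vertices may be renamed. The product glues graphs along $U$ and multiplies decorations.

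The differential $d$ is the sum of the following odd operations, with Koszul signs.
\begin{itemize}
\item The differential $d_0$ of the decoration.
\item For each edge, the \emph{cut} $e_{uv}\mapsto\Delta_{uv}$. Since $\Delta$ is narrow, $\Delta_{uv}\alpha$ extends by zero to a decoration of the graph without this edge.
\item For each edge $uv$ with an internal endpoint $v$ and no parallel edge, the \emph{contraction} $\int_ve_{uv}X\mapsto X_{v=u}$. If both endpoints are internal, the two choices give the same result.
\end{itemize}

\begin{lemma}
With these operations $\fG(U)$ is a CDGA.
\end{lemma}

\begin{proof}
The Leibniz rule is clear. In $d^2$, we have $d_0^2=0$ and $d_0\Delta=0$, and any two distinct operations cancel when both orders are allowed. Two contractions are allowed exactly when together they create no tadpole and identify no two external vertices. This does not depend on the order.

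A cut and a contraction can be allowed in one order only. This happens when they concern the only two edges between some vertices $u$ and $v$. For $n$ even such a monomial is zero. For $n$ odd the result is a multiple of $\Delta_{v=u}$, which vanishes because $\Delta$ is symmetric.
\end{proof}

Let $\CC\subset\fG(\varnothing)$ be the span of the connected graphs. By~\ref{it:sheaf}, $\fG(\varnothing)$ is the free graded commutative algebra on $\CC$. All our operations are local on $T^U$. By~\ref{it:sheaf} again, locally on $T^U$ the algebra $\fG(U)$ is the tensor product of $\fG(\varnothing)$ with the span of the graphs without vacuum components.

\begin{definition}
Let $Z:\fG(\varnothing)\to\R$ be a CDGA morphism. The CDGA $\G_Z(U)$ is the quotient of $\fG(U)$ by the elements that lie, locally on $T^U$, in the dg ideal generated by all $\gamma-Z(\gamma)$ with $\gamma\in\fG(\varnothing)$.
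\end{definition}

Thus $\G_Z(U)$ is the span of the graphs without vacuum components. When a cut produces such a component, it is replaced by its value under $Z$.

\subsection{Feynman rules}

Define $\omega:\fG(U)\to\Omega(\Conf_U(W))$ as follows. Replace $e_{uv}$ by $\varphi_{uv}$ and $\alpha$ by $f(\alpha)$, and perform the integrals. Since $\varphi$ is narrow, the integrand extends by zero to a smooth form on $\FM_V(W)$. Its support is proper over $W^U$, so the integral is defined by~\ref{it:FM}.

\begin{proposition}\label{prop:feyn}
The map $\omega$ is a morphism of CDGAs.
\end{proposition}

\begin{proof}
It is multiplicative by Fubini's theorem. Apply the Stokes formula. The differential of the integrand gives $d_0$ and the cuts. There is no contribution from infinity, so only the faces in~\ref{it:FM} remain.

Consider the face where $S$ collides, and let $\Gamma_S$ be the subgraph induced on $S$, with $m$ edges. On this face, an edge $uv$ of $\Gamma_S$ gives $\psi(x_u-x_v)$, where $\psi$ is the restriction of $\varphi$ to the sphere bundle. We have $\psi(-\xi)=(-1)^n\psi(\xi)$. The rest of the integrand is pulled back from $\Conf_{V/S}(W)$. So the face contributes through the form $\kappa\in\Omega(W)$ obtained by integrating the $m$ factors $\psi$ over $\Conf_S(T_xW)$ modulo translations and dilations.

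If $\Gamma_S$ is a single edge on two vertices, we get its contraction, by~\eqref{eq:stokes}. In every other case $\kappa=0$, for one of three reasons.

\emph{Some vertex $z$ has valence at most one in $\Gamma_S$.} If $|S|=2$, there is no edge and $\kappa=0$ by degree. Otherwise the integrand depends only on the configuration of $S\setminus\{z\}$ and on the direction of the edge at $z$, if there is one. It is therefore pulled back from a bundle with fibers of smaller dimension.

\emph{Some vertex $z$ has valence two.} Let $a$ and $b$ be its neighbors, possibly equal. The involution $x_z\mapsto x_a+x_b-x_z$ is defined almost everywhere on the fiber. It multiplies the orientation by $(-1)^n$. It exchanges and reverses the two edges at $z$, so it multiplies the integrand by $(-1)^{n-1}$. Hence $\kappa=-\kappa$.

\emph{All vertices have valence at least three.} Then $2m\ge3|S|$, and
\[
\deg\kappa=(n-1)m-(n|S|-n-1)\ge\tfrac12(n-3)|S|+n+1>n.\qedhere
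\]
\end{proof}

For $U=\varnothing$ we obtain the \emph{partition function} $Z=\omega:\fG(\varnothing)\to\R$. In general $\omega$ factors through $\G_Z(U)$. In the same way, $f'$ and $\varphi'$ give a partition function $Z'$ and a morphism $\omega'$, defined on the \emph{same} algebras $\fG(U)$.

\subsection{The quasi-isomorphism theorem}

\begin{theorem}\label{thm:model}
The morphisms $\omega:\G_Z(U)\to\Omega(\Conf_U(W))$ and $\omega':\G_{Z'}(U)\to\Omega(\Conf_U(W'))$ are quasi-isomorphisms.
\end{theorem}

\begin{proof}
We treat $\omega$, by induction on $|U|$. For $U=\varnothing$ both sides are $\R$. Assume the result for $U$ and put $U_*=U\sqcup\{*\}$. Let $F_0\subset\G_Z(U_*)$ be spanned by the graphs in which $*$ has no edge, and let
\[
F=F_0\oplus\bigoplus_{u\in U}e_{*u}\cdot\G_Z(U).
\]
Both $F_0$ and $F$ are subcomplexes of $\G_Z(U_*)$.

\emph{Step 1: the restriction of $\omega$ to $F$ is a quasi-isomorphism.} Let $X=\Conf_U(W)\times W$. The product map $\G_Z(U)\otimes\cA(T)\to F_0$ is a quasi-isomorphism. Indeed, filter by the number of edges, so that only $d_0$ remains. For each graph $\Gamma$ we then get the K\"unneth isomorphism for $Y_\Gamma\times W$, and taking coinvariants under the automorphisms of $\Gamma$ is exact. By induction, $\omega:F_0\to\Omega(X)$ is therefore a quasi-isomorphism.

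The space $\Conf_{U_*}(W)$ is the complement in $X$ of the disjoint submanifolds $\{x_*=x_u\}\cong\Conf_U(W)$. It is the interior of the oriented blow-up $\hat X$ along them, and $\omega$ maps $F$ into $\Omega(\hat X)$. By the Thom isomorphism, integration over the boundary spheres is a quasi-isomorphism
\[
\Omega(\hat X)/\Omega(X)\longrightarrow\bigoplus_{u\in U}\Omega(\Conf_U(W))[1-n].
\]
It sends $\omega(e_{*u}y)$ to a fixed nonzero multiple of $\omega(y)$ in the summand $u$, and to zero in the others. By induction, $F/F_0\to\Omega(\hat X)/\Omega(X)$ is a quasi-isomorphism. The five lemma finishes this step.

\emph{Step 2: the map $H(F)\to H(\G_Z(U_*))$ is onto.} For $y\in\G_Z(U_*)$, let $y_z$ be $y$ with the vertex $*$ renamed $z$, and put
\[
s(y)=\int_ze_{*z}\,y_z .
\]
So $s$ makes $*$ internal and attaches a new external vertex $*$ to it. It commutes with the evaluation of vacuum components. The terms of $ds(y)$ are of four kinds.
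\begin{itemize}
\item Contracting the new edge gives $y$.
\item Cutting the new edge gives an element of $F_0$.
\item Contracting an edge from $z$ to some $u\in U$ gives an element of $e_{*u}\cdot\G_Z(U)$.
\item The other terms add up to $-s(dy)$.
\end{itemize}
Hence $ds(y)+s(dy)-y\in F$, and every cocycle is cohomologous to a cocycle in $F$.

The composite $H(F)\to H(\G_Z(U_*))\to H(\Conf_{U_*}(W))$ is bijective, and the first map is onto. So both maps are bijective.
\end{proof}

\section{The partition function and homotopy invariance}\label{sec:inv}

It remains to compare $Z$ and $Z'$. We will show that they differ by an automorphism of the algebras $\fG(U)$.

\subsection{The obstruction groups}

Let $\CC_p\subset\CC$ be the span of the connected graphs with $p$ edges. For $\gamma\in\CC$, the element $d\gamma$ is a sum of connected graphs and of products $\gamma'\gamma''$ of two connected graphs. Replace each product by $Z(\gamma')\gamma''+\gamma'Z(\gamma'')$. This gives the differential induced by $d$ on $\ker Z/(\ker Z)^2\cong\CC$.

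Write this differential as $d_0+d_1+\cdots$, where $d_j$ removes $j$ edges. Then $d_1$ induces a differential on $H(\CC_\bullet,d_0)$. Call a univalent vertex a \emph{leaf}, and its edge a \emph{leaf edge}. The map $d_1$ consists of the contractions, the cuts that do not disconnect the graph, and the cuts of leaf edges followed by $\varepsilon$ at the leaf.

\begin{lemma}\label{lem:exact}
For $p\ge2$ the following sequence is exact:
\[
H^{-1}(\CC_{p+1},d_0)\xrightarrow{\ d_1\ }H^0(\CC_p,d_0)\xrightarrow{\ d_1\ }H^1(\CC_{p-1},d_0).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:band}, $H(\CC_\bullet,d_0)$ is spanned by connected graphs with decorations in $\HH(V)$.

Let $z$ be a leaf attached to $v$, in a graph with at least two edges, and let $\alpha$ be a closed decoration. Contracting and cutting the leaf edge together give the decoration $\alpha_{z=v}+(-1)^n\int_z\Delta_{vz}\alpha$, where the integral means $\varepsilon$. By~\eqref{eq:stokes}, its image under $f$ is $d\int_z\varphi_{vz}f(\alpha)$. So these two terms cancel in cohomology.

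Thus $d_1=\delta+\nabla$, where $\delta$ is the sum of the contractions of non-leaf edges and $\nabla$ is the sum of the non-disconnecting cuts. The map $\delta$ preserves the first Betti number of a graph, and $\nabla$ lowers it. By Proposition~\ref{prop:app}, the sequence is exact for $\delta$. So if $d_1y=0$, the part of $y$ of highest Betti number is $\delta y'$ for some $y'$ of that Betti number. Replace $y$ by $y-d_1y'$ and repeat.
\end{proof}

\subsection{Gauge transformations}

Let $b$ be a linear functional on the degree one part of $\CC$. Let $\iota_b$ be the derivation of $\fG(U)$, of degree $-1$, that replaces one vacuum component $\gamma$ by $b(\gamma)$. Then
\[
L_b=d\iota_b+\iota_bd
\]
is a derivation of degree zero that commutes with $d$. It lowers the number of internal vertices, so $\exp(L_b)$ is a well-defined CDGA automorphism of $\fG(U)$. It is natural in $U$ and local on $T^U$.

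\begin{lemma}\label{lem:step}
Let $Z'':\fG(\varnothing)\to\R$ be a CDGA morphism that agrees with $Z$ on $\CC_q$ for all $q<p$. Let $c$ be the restriction of $Z-Z''$ to $\CC_p$. If $p\le1$, assume that $c$ vanishes on $d_0$-cocycles. Then there is a functional $b$, supported on $\CC_{p-1}\oplus\CC_p$, such that $Z''\circ\exp(L_b)$ agrees with $Z$ on $\CC_q$ for all $q\le p$.
\end{lemma}

\begin{proof}
We first find functionals $b'$ on $\CC_{p-1}$ and $b''$ on $\CC_p$ such that
\begin{equation}\label{eq:b}
b'd_0=0,\qquad c=b'd_1+b''d_0 .
\end{equation}
For $p\le1$, take $b'=0$ and use the assumption on $c$.

Let $p\ge2$. Both $Z$ and $Z''$ vanish on $d\gamma$ for every $\gamma$. For $\gamma\in\CC_p$ this gives $c(d_0\gamma)=0$. For $\gamma\in\CC_{p+1}$ it gives
\[
(Z-Z'')(d_0\gamma)+c(d_1\gamma)=0,
\]
because the two morphisms agree on any product whose factors both have fewer than $p$ edges. So $c$ induces a functional on $H^0(\CC_p,d_0)$ that vanishes on the image of $d_1$. By Lemma~\ref{lem:exact}, it equals $b'd_1$ on $d_0$-cocycles, for some $b'$ with $b'd_0=0$. Then $c-b'd_1$ factors through $d_0$, which gives~\eqref{eq:b}.

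Put $b=b'+b''$. For $\gamma\in\CC$ we have $L_b\gamma=\iota_bd\gamma$. This vanishes if $\gamma$ has fewer than $p$ edges, since $b'd_0=0$. If $\gamma\in\CC_p$, then $L_b\gamma$ lies in $\R\oplus\CC_0$ for $p\ge2$, and in $\R$ for $p\le1$. In both cases $L_b^2\gamma=0$. Moreover
\[
Z''(L_b\gamma)=b''(d_0\gamma)+b'(d_1\gamma)=c(\gamma).
\]
Hence $Z''(\exp(L_b)\gamma)=Z''(\gamma)+c(\gamma)=Z(\gamma)$.
\end{proof}

\begin{theorem}\label{thm:gauge}
The propagator $\varphi$ can be chosen so that $Z=Z'\circ\Theta$ for some family of CDGA automorphisms $\Theta$ of the $\fG(U)$, natural in $U$ and local on $T^U$. In particular $\G_Z(U)\cong\G_{Z'}(U)$, naturally in $U$.
\end{theorem}

\begin{proof}
We construct automorphisms $\Theta_p=\exp(L_{b_p})$ such that $Z'\Theta_0\cdots\Theta_p$ agrees with $Z$ on $\CC_q$ for $q\le p$.

On $\CC_0$ the partition functions are $\varepsilon$ and $\varepsilon'$. By~\eqref{eq:eps}, Lemma~\ref{lem:step} gives $\Theta_0$.

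Next, $Z-Z'\Theta_0$ vanishes on $d_0\CC_1$, so it induces a functional on $H^0(\CC_1,d_0)$. This space is the quotient of $H_c^{n+1}(Y)$ by the exchange of the two vertices. By~\eqref{eq:pair}, the functional is $\alpha\mapsto\int_u\int_v\eta\,f(\alpha)$ for a closed narrow $(n-1)$-form $\eta$ on $W^2$, which we may take symmetric. Replace $\varphi$ by $\varphi-\eta$. This is again a propagator with differential $f(\Delta)$, so the algebras $\fG(U)$ and the restriction of $Z$ to $\CC_0$ are unchanged. Now $Z-Z'\Theta_0$ vanishes on the cocycles of $\CC_1$, and Lemma~\ref{lem:step} gives $\Theta_1$.

For $p\ge2$, Lemma~\ref{lem:step} gives $\Theta_p$ with no further condition.

No $\Theta_p$ increases the number of edges, and $\Theta_p$ fixes every graph with fewer than $p-1$ edges. So $\Theta=\Theta_0\Theta_1\Theta_2\cdots$ is a well-defined automorphism, and $Z=Z'\Theta$. It sends $\gamma-Z(\gamma)$ to $\Theta\gamma-Z'(\Theta\gamma)$, so it descends to the quotients.
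\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorems~\ref{thm:model} and~\ref{thm:gauge} give quasi-isomorphisms, natural in $U$,
\[
\Omega(\Conf_U(W))\xleftarrow{\ \sim\ }\G_Z(U)\cong\G_{Z'}(U)\xrightarrow{\ \sim\ }\Omega(\Conf_U(W')).
\]
The middle term is $\mathbb Z$-graded, but its cohomology is that of a connected space. The usual construction of a Sullivan model~\cite[\S12]{FHT01} applies to it, and can be made equivariant by averaging. This replaces it by a non-negatively graded CDGA.
\end{proof}

\section{Gluing along the collar}\label{sec:glue}

We record the gluing operations by inclusions of open sets, which avoids choosing strictly associative models for them.

A \emph{level function} on $U$ is a map $\ell:U\to\{0,1,2,\dots\}$. For $R\ge1$, let $O_R(\ell)\subset T^U$ be the open set where the numbers $a_u=|t_u|-R\,\ell(u)$ satisfy
\[
a_u<a_v\ \text{ if }\ell(u)<\ell(v),\qquad a_v>0\ \text{ if }\ell(v)>0 .
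\]
Let $\Conf^\ell_R(W)$ be its preimage in $\Conf_U(W)$. Pushing the positive levels outward, each one further than the last, shows that the inclusion
\[
\Conf^\ell_R(W)\subset\Conf_{\ell^{-1}(0)}(W)\times\prod_{j>0}\Conf_{\ell^{-1}(j)}(N\times(0,\infty))
\]
is a homotopy equivalence. So $\Omega^\ell(W)=\colim_{R\to\infty}\Omega(\Conf^\ell_R(W))$ is a model of this product.

A morphism $(U',\ell')\to(U,\ell)$ is an injection $U'\subset U$ such that $\ell'(u)<\ell'(v)$ implies $\ell(u)<\ell(v)$, and $\ell'(v)>0$ implies $\ell(v)>0$. Forgetting points and restricting forms makes $(U,\ell)\mapsto\Omega^\ell(W)$ a functor.

This functor encodes the algebra $\Conf_\bullet(N\times\R)$ and its module $\Conf_\bullet(M)$. Keeping a single level gives the projections of the product above. Merging two consecutive positive levels stacks two configurations in the cylinder. Merging level $1$ into level $0$ glues a configuration in the cylinder onto one in $M$.

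\begin{theorem}\label{thm:glue}
The functors $(U,\ell)\mapsto\Omega^\ell(W)$ and $(U,\ell)\mapsto\Omega^\ell(W')$ are connected by a zigzag of natural quasi-isomorphisms of CDGAs.
\end{theorem}

\begin{proof}
Define $\G_Z(U,\ell)$ like $\G_Z(U)$, with decorations given only above $O_R(\ell)$, and take the colimit over $R$. Since $\omega$, $\omega'$ and $\Theta$ are local on $T^U$, we get natural morphisms
\[
\Omega^\ell(W)\longleftarrow\G_Z(U,\ell)\cong\G_{Z'}(U,\ell)\longrightarrow\Omega^\ell(W').
\]
The proof of Theorem~\ref{thm:model} shows that they are quasi-isomorphisms, with three adjustments.

First, $e_{*u}=0$ unless $\ell(u)=\ell(*)$. So only these $u$ occur in $F$. They are also the only points with which $x_*$ can collide.

Second, in Step~1, let $X$ be the part of $\Conf_U(W)\times W$ above $O_R(\ell)$. Given a point of $O_R(\ell|_U)$, the allowed values of $|t_*|$ form a non-empty interval whose ends vary continuously. It has the form $[0,b)$ if $\ell(*)=0$, and $(a,b)$ with $a>0$ otherwise. Put $T_*=T$ in the first case and $T_*=T\setminus\{o\}$ in the second. Then the inclusion of $X$ in $\Conf_R^{\ell|_U}(W)\times h^{-1}(T_*)$ is a homotopy equivalence, and the same holds with the part of $Y_\Gamma$ above $O_R(\ell|_U)$ in place of the configuration space. So Step~1 applies with $\cA(T_*)$ in place of $\cA(T)$.

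Third, in Step~2, the vertex $z$ is within distance $1$ of $*$. So if $y$ is defined above $O_R(\ell)$, then $s(y)$ is defined above $O_{R+1}(\ell)$. Thus $s$ is defined on the colimit.
\end{proof}

\appendix
\section{Cohomology of a graph complex}\label{sec:app}

Let $E$ be a functor from non-empty finite sets to graded vector spaces. Let $\KK(E)$ be spanned by monomials as in Section~\ref{sec:model}, where the graph is connected, has at least two edges and only internal vertices, and $\alpha\in E(V)$. The differential $\delta$ is the sum of the contractions of the edges that are not leaf edges and have no parallel edge. It acts on $\alpha$ through the quotient map of vertex sets. It vanishes on graphs with two edges, and it preserves the number of leaves. The functor $\KK$ is exact.

\begin{proposition}\label{prop:app}
If $n\ge4$ and $H^1(M)=0$, then $H^0(\KK(\HH),\delta)=0$.
\end{proposition}

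\begin{proof}
\emph{Step 1: the coefficients.} By the long exact sequence of the pair, $\HH$ is an extension of the kernel of
\[
H(M)^{\otimes V}\longrightarrow\bigoplus_iH(N_i)^{\otimes V}
\]
by its cokernel raised by one degree. It suffices to prove $H^0(\KK(E))=0$ when $E$ is one of these two functors.

Each of them splits as $E(V)=\bigoplus_{S\subset V}\bar E(S)$, where $S$ is the set of tensor factors of positive degree. A map $q:V\to V'$ sends the summand $S$ to the summand $q(S)$, and simply relabels it if $q$ is injective on $S$. For the kernel, $\bar E(S)$ lies in degrees at least $2|S|$, because $H^1(M)=0$. For the shifted cokernel it lies in degrees at least $|S|+1$. In both cases, a nonzero homogeneous $\alpha\in\bar E(S)$ satisfies
\begin{equation}\label{eq:deg}
\deg\alpha>|S|\ \text{ if }S\ne\varnothing,\qquad\deg\alpha\in\{0,1\}\ \text{ if }S=\varnothing .
\end{equation}

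\emph{Step 2: graphs with leaves.} Let $z$ be a leaf, attached to $v$. Subdivide its edge by the substitution $e_{vz}\mapsto\int_ye_{vy}e_{yz}$, applying $E(V)\to E(V\sqcup\{y\})$ to the decoration. Let $\sigma$ be the sum of these operations over all leaves.

The vertex $v$ is not a leaf, so $\delta$ contracts $vy$, and this returns the original graph. It does not contract the leaf edge $yz$. The other contractions anticommute with the subdivision. Hence $\delta\sigma+\sigma\delta$ is multiplication by the number of leaves, and the graphs with a leaf span an acyclic summand.

\emph{Step 3: bivalent vertices.} Now consider graphs without leaves, with $\alpha\in\bar E(S)$. Call a vertex \emph{essential} if it lies in $S$ or has valence at least three. Filter by the number of essential vertices. The associated graded differential contracts only edges with an inessential endpoint. It suffices to show that it has no cohomology in degree zero.

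A graph without essential vertices is a cycle with $m\ge2$ edges and $S=\varnothing$. Its degree is $\deg\alpha-m$, which is negative by~\eqref{eq:deg}.

Any other graph is obtained from a unique graph $\Gamma_0$, possibly with tadpoles, all of whose vertices are essential. Each edge $uv$ of $\Gamma_0$ is replaced by a string
\[
q_j=\Bigl(\int_{y_1}e_{uy_1}\Bigr)\Bigl(\int_{y_2}e_{y_1y_2}\Bigr)\cdots\Bigl(\int_{y_j}e_{y_{j-1}y_j}\Bigr)e_{y_jv}
\]
with $j\ge0$ inessential vertices. Here $q_0=e_{uv}$, and $j\ge1$ for a tadpole. The $j+1$ contractions of a string alternate in sign. So $\delta q_j=q_{j-1}$ for even $j\ge2$, and $\delta q_j=0$ for odd $j$. The complex of strings therefore has cohomology spanned by $q_0$, or no cohomology in the case of a tadpole.

The summand belonging to $\Gamma_0$ and $S$ is the tensor product of $\bar E(S)$ with these complexes, shifted in degree, modulo a finite group of automorphisms. So its cohomology is spanned by graphs in which every vertex is essential.

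\emph{Step 4: degree count.} Take such a graph, with $m$ edges and $k$ vertices, and put $\chi=m-k\ge0$. Its bivalent vertices lie in $S$, so $2m\ge3k-|S|$. Equivalently, $k\le2\chi+|S|$. Its degree is
\[
(n-1)m-nk+\deg\alpha=(n-1)\chi-k+\deg\alpha\ \ge\ (n-3)\chi+\deg\alpha-|S| .
\]
If $S\neq\varnothing$, this is positive by~\eqref{eq:deg}. If $S=\varnothing$, then $2\chi\ge k>0$, and it is positive because $n\ge4$.
\end{proof}

\end{document}
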